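# Rigorous bounds on the critical temperature of a disordered binary Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the square-lattice ferromagnet whose sites independently carry spin-1/2, with probability $x$, or spin-1. Its phase diagram has so far been studied by approximate theories and by simulation. Using local comparisons with the exactly solved Ising model, we prove that $T_c(3/4)\ge 1/(2\ln 2)=0.7213\ldots$ in units of $J/k_B$. This excludes the Monte Carlo interval $0.71\pm0.01$ reported by Cambuí, de Arruda and Godoy. We also obtain an explicit lower bound at every concentration, and we prove that $T_c(x)$ is Lipschitz continuous and strictly decreasing, with slope bounded away from zero.

## I. Introduction

A quenched alloy $A_xB_{1-x}$ of ions with different spins is a simple magnet in which the disorder changes the number of states of a site. For spins 1/2 and 1 it has been treated by mean-field theories [1,2] and, at $x=1/2$, by simulation [3]. Cambuí, de Arruda and Godoy [4] simulated five concentrations and saw $T_c$ fall as $x$ grows. Their most detailed analysis, at $x=3/4$, gave $T_c=0.71\pm0.01$. The precise supercell method recently developed for site dilution [5] rests on the planar spin-1/2 solution, which does not cover spin-1 ions.

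Little has been proved about this phase diagram. Griffiths' inequalities [6] give $T_c(x)\ge T_c(1)=0.567\ldots$, and Wells' inequality gives $T_c(0)\ge1.13$ [7]. For independent random *bonds*, explicit bounds follow from convexity in a single coupling [8–10]. In the alloy, one random variable changes four bonds and the spin space together.

Here we prove comparison inequalities for a whole site and apply them to one sublattice after the other. Pei [11] uses such a two-sublattice averaging for diluted XY models. Our other tools are Ginibre's duplicated spins [12], the Fortuin–Kasteleyn (FK) representation [13], and differential inequalities in the manner of Aizenman and Grimmett [14].

Section II defines the model. Section III gives the comparison procedure and the three theorems. Section IV contains the conclusions.

## II. Model and observables

Set $J=k_B=1$, $\beta=1/T$ and $p=1-x$. Each site of $\mathbb Z^2$ is independently of type $A$ ($s_i=\pm1/2$) with probability $x$, or of type $B$ ($s_i=0,\pm1$) with probability $p$. The Hamiltonian is
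$$\mathcal H=-\sum_{\langle i,j\rangle}s_is_j .$$
We work in $\Lambda_L=\{i:|i_1|+|i_2|\le 2L+1\}$, with the surrounding spins fixed at $+1$. The origin and all boundary sites belong to the even sublattice. With $\langle\cdots\rangle$ the thermal average and $[\cdots]$ the disorder average, the spontaneous magnetization and critical temperature are
$$m(x,T)=\lim_{L\to\infty}[\langle s_0\rangle],\qquad T_c(x)=\sup\{T:m(x,T)>0\}.$$

We use the following standard facts.

**(a)** A spin-1 equals $(\sigma+\sigma')/2$, where $\sigma,\sigma'=\pm1$ are joined by a coupling $\frac12\ln2$ [6]. Representing the boundary by one extra spin $\sigma_g$, each sample becomes a zero-field Ising ferromagnet. Its correlations increase with the couplings, and hence when an $A$ is changed into a $B$.

**(b)** If $|J'_{ij}|\le J_{ij}$ for all pairs, then $|\langle\sigma_a\sigma_b\rangle_{J'}|\le\langle\sigma_a\sigma_b\rangle_J$ [12].

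**(c)** Changing the type of the origin, or replacing its couplings by other positive ones, changes $\langle s_0\rangle$ by a factor bounded uniformly in $L$ and in the sample. This is the finite-energy property of the FK measure [13].

**(d)** The square-lattice model with spins $\pm1$ and reduced coupling $K$ is magnetized exactly when $\sinh2K>1$, that is, when $\operatorname{sech}4K<1/3$ [15].

By (c), we may take the origin to be of type $A$. We do so throughout, and put $F=\sigma_0\sigma_g$ and $\mathcal M_L=[\langle F\rangle]$. Then $m>0$ if and only if $\lim_L\mathcal M_L>0$.

## III. Procedures and results

Remove a site $v\ne0$, and let $\langle\cdots\rangle_v$ denote the average in the remaining ferromagnet, the *cavity*. The site feels a field $H=\sum_jh_j\sigma_j$. We call the terms of this sum *legs*; in the original alloy each $B$ neighbor supplies two. Summing over the spin at $v$ gives a weight $W$, and
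$$\langle F\rangle=M(W):=\frac{\langle FW\rangle_v}{\langle W\rangle_v}.$$
The weights are $W_A=\cosh(H/2)$, $W_B=1+2\cosh H$, and $\cosh\lambda H$ for a spin $\pm\lambda$. The following lemmas hold for every ferromagnetic cavity.

**Lemma 1.** For all $\lambda,\mu\ge0$,
$$\langle F\cosh\lambda H\rangle_v\langle\cosh\mu H\rangle_v-\langle F\cosh\mu H\rangle_v\langle\cosh\lambda H\rangle_v=\sum_{\varphi,\psi}c_{\varphi\psi}\,k(\lambda,\mu),\tag{1}$$
where the numbers $c_{\varphi\psi}\ge0$ do not depend on $\lambda,\mu$, and
$$k(\lambda,\mu)=\varphi(\lambda+\mu)\psi(\lambda-\mu)+\varphi(\lambda-\mu)\psi(\lambda+\mu),$$
$$\varphi(\alpha)=\sinh\alpha a_0\prod_{l\ge1}\cosh\alpha a_l,\qquad\psi(\alpha)=\sinh\alpha b_0\prod_{l\ge1}\cosh\alpha b_l.$$
Here the $a_l$ and $b_l$ together are the sums of the $h_j$ over the blocks of a partition of the legs, and $a_0,b_0>0$.

*Proof.* Take two independent copies $\sigma,\sigma'$ of the cavity. Put $\sigma_i'=\varepsilon_i\sigma_i$, $X=(H+H')/2$ and $Y=(H-H')/2$. The left side of (1) is the average of $\frac12(F-F')=\sigma_0\sigma_g\mathbf 1_{\varepsilon_0\ne\varepsilon_g}$ times
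$$\cosh\lambda H\cosh\mu H'-\cosh\mu H\cosh\lambda H'=\sinh(\lambda+\mu)X\,\sinh(\lambda-\mu)Y+\sinh(\lambda-\mu)X\,\sinh(\lambda+\mu)Y.$$

Given $\varepsilon$, the spins $\sigma$ form independent ferromagnets on $\{\varepsilon=1\}$ and $\{\varepsilon=-1\}$, with doubled couplings. The variable $X$ depends only on the first and $Y$ only on the second. Condition also on their FK clusters, which carry independent fair signs.

Suppose $\varepsilon_0=1$ and $\varepsilon_g=-1$; the other case is symmetric. The average of $\sigma_0\sinh\alpha X$ is then $\varphi(\alpha)$, where $a_0$ collects the legs in the cluster of $0$ and the $a_l$ collect those in the other clusters. Likewise, $\sigma_g\sinh\alpha Y$ gives $\psi(\alpha)$. Terms with $a_0b_0=0$ vanish. ∎

The next lemma removes the state $0$ of a spin-1. For $1/2\le s<1$ put
$$q(t)=\frac{\sinh^2t}{\sinh^2st}-1,\qquad r(t)=1+\frac{\sinh^2t}{\cosh^2st}.$$
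Call $s$ *admissible* if, with $h=\beta/2$,
$$q(2h)^2\ge\tfrac14,\qquad q(3h)q(h)\ge\tfrac14,\qquad q(h)^2r(2h)\ge\tfrac14.\tag{2}$$
Admissible values exist at every $\beta$, since $q\ge s^{-2}-1$ and $r\ge1$.

**Lemma 2.** If $s$ is admissible and $v$ has at least four legs, all with $h_j\ge\beta/2$, then $M(W_B)\ge M(\cosh sH)$.

*Proof.* By (1), it suffices to show that
$$\tfrac12k(0,s)+k(1,s)=\varphi(1+s)\psi(1-s)+\varphi(1-s)\psi(1+s)-\varphi(s)\psi(s)\ge0.$$
We have
$$\sinh(1+s)t\,\sinh(1-s)t=q(t)\sinh^2st,\qquad\cosh(1+s)t\,\cosh(1-s)t=r(t)\cosh^2st.$$
By the arithmetic–geometric mean inequality, it is therefore enough that
$$q(a_0)q(b_0)\prod_{l\ge1}r(a_l)\prod_{l\ge1}r(b_l)\ge\tfrac14.$$
Both $q$ and $r$ are increasing, and $r(0)=1$. So we may keep only four legs, including one in $a_0$ and one in $b_0$, and lower them all to $h$. Since $q(h)r(h)=q(2h)$, every partition of these four legs gives one of the three products in (2). ∎

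The remaining two lemmas remove the disorder from a site.

**Lemma 3.** Suppose $v$ has four legs taking at most two values, both in $[h_*/2,h_*]$. Then $M(\cosh\lambda H)$, for $\lambda>0$, is a convex function of $\operatorname{sech}4\lambda h_*$.

*Proof.* Differentiating (1) at $\lambda=\mu$ gives
$$\langle\cosh\lambda H\rangle_v^2\,\frac{dM}{d\lambda}=\sum c_{\varphi\psi}\{\varphi(2\lambda)\psi'(0)+\varphi'(0)\psi(2\lambda)\}.$$
Expand $\varphi$ and $\psi$ over single legs by the addition formulas, and put $y_j=2\lambda h_j$. Up to relabelling, the right side is a nonnegative combination of functions
$$N=\sinh y_1\sinh y_2\sinh y_3\qquad\text{or}\qquad N=P+Q,$$
where, for some $U\subset\{3,4\}$,
$$P=\frac{\sinh y_1}{h_1}\prod_{j\in U}\cosh y_j,\qquad Q=\frac{\sinh y_2}{h_2}\prod_{j\in\{3,4\}\setminus U}\cosh y_j.$$
We claim that
$$\lambda N'/N\ge\Gamma:=\tfrac12(y_1\coth y_1+y_2\coth y_2+y_3\tanh y_3+y_4\tanh y_4).\tag{3}$$

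For the first form, this follows from $y_4\le y_1+y_2$.

For the second, write $N=2\sqrt{PQ}\cosh(\frac12\ln(P/Q))$. The factor $\sqrt{PQ}$ contributes exactly $\Gamma$. Since $P/Q\to1$ as $\lambda\to0$, it remains to check that $P/Q$ is monotone in $\lambda$.

- If $U=\{3,4\}$, let $y=\min_jy_j$, so that $y_2\le2y$. Then $\lambda\,\partial_\lambda\ln(P/Q)\ge y\coth y+y\tanh y-2y\coth2y=0$. The case $U=\emptyset$ is symmetric.
- If $|U|=1$, recall that the legs take only two values. Then $P/Q$ is proportional to $f(\lambda a)/f(\lambda b)$ for some $a,b>0$, with $f$ one of $\sinh,\cosh,\tanh$. It is monotone because $tf'(t)/f(t)$ is monotone.

This proves (3).

Next, $\lambda\,\partial_\lambda\ln\langle\cosh\lambda H\rangle_v\le t\tanh t$, where $t=\frac12\sum_jy_j$. On the box $\lambda h_*\le y_j\le2\lambda h_*$ we have $t\ge y_j$. Also $(y\coth y)'$ and $(y\tanh y)'$ are at most $2\tanh y$, while $(t\tanh t)'\ge\tanh t$. Hence $\Gamma-2t\tanh t$ is nonincreasing in each $y_j$ on the box. Evaluating it at the upper corner, with $t_*=4\lambda h_*$, gives
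$$\lambda\,\partial_\lambda\ln\frac{N}{\langle\cosh\lambda H\rangle_v^2}\ge t_*\coth t_*-2t_*\tanh t_*=\lambda\,\partial_\lambda\ln\frac{\sinh t_*}{\cosh^2t_*}.$$
Thus $dM/d(-\operatorname{sech}t_*)$ is nondecreasing in $\lambda$, which is the claimed convexity. ∎

Now let $v$ have four legs. Up to a global flip, their spins form eight *patterns*. We label a pattern by the set $I$ of reversed legs, identifying $I$ with its complement. For a positive even weight $W$ on the four spins, put $\rho(I)=W(I)/W(\emptyset)$. Write $\rho_A,\rho_B,\rho_*$ for the ratios belonging to $W_A$, $W_B$ and a third weight $W_*$.

**Lemma 4.** Let $0\le\theta\le1$ and $Z\ge1$, and set
$$E_I(z)=\big(x\rho_A(I)+pz\rho_B(I)\big)\Big(\theta+\frac{1-\theta}{z}\Big),\qquad V_I=\theta\rho_A(I)+(1-\theta)\rho_B(I).$$
Suppose that $R:=\sum_I\rho_A(I)/\sum_I\rho_B(I)\le Z$, with the sums over all eight patterns. Suppose also that, for each $I\neq\emptyset$,
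$$\rho_A(I)\ge Z\rho_B(I),\qquad\max\{E_I(1),E_I(Z)\}\le\rho_*(I)\le V_I.\tag{4}$$
Then $xM(W_A)+pM(W_B)\ge M(W_*)$.

*Proof.* Let $C_I$ be the cavity probability of $I$ divided by that of $\emptyset$. Expanding the indicator of a pattern in products of spins, whose averages are nonnegative, shows that $0\le C_I\le1$.

Let $f_I$ be the cavity average of $F$ given $I$. Conditioning on $I$ amounts to adding infinite couplings among the four spins, and these are all positive when $I=\emptyset$. So (b) gives $f_I\le f_\emptyset$.

With $D=\sum_IC_I\rho(I)$,
$$M(W)=f_\emptyset-\sum_{I\ne\emptyset}(f_\emptyset-f_I)\,C_I\,\rho(I)/D.$$
It therefore suffices to prove, for each $I\ne\emptyset$, that
$$x\rho_A(I)/D_A+p\rho_B(I)/D_B\le\rho_*(I)/D_*.\tag{5}$$

By the first condition in (4), $ZD_B-D_A$ is smallest when all $C_I=1$. There it is nonnegative, because $R\le Z$. Hence $z=D_A/D_B$ lies in $[1,Z]$. Moreover $D_*\le\theta D_A+(1-\theta)D_B$, so $D_*$ times the left side of (5) is at most $E_I(z)$. This function is convex in $z$, and (4) bounds it by $\rho_*(I)$ at both endpoints. ∎

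We begin the results with the dependence on concentration.

**Theorem 1.** There are constants $0<c<C<\infty$ such that, for $0\le x<x'\le1$,
$$c\,(x'-x)\le\ln\frac{T_c(x)}{T_c(x')}\le C\,(x'-x).$$

*Proof.* Comparison with spins $\pm1/2$ and $\pm1$ gives $0.56<T_c<2.27$, so we may restrict to $1/2\le T\le3$. Every site has between four and eight legs, all equal to $\beta/2$. Put
$$\Delta_v=M(W_B)-M(W_A),\qquad d_v^\tau=\partial_\lambda M(W_\tau(\lambda H))\big|_{\lambda=1}\quad(\tau=A,B).$$
Apart from denominators bounded above and below, (1) expresses $\Delta_v$, $d_v^A$ and $d_v^B$ as sums, with the same weights $c_{\varphi\psi}$, of the respective quantities
$$2\{\varphi(\tfrac32)\psi(\tfrac12)+\varphi(\tfrac12)\psi(\tfrac32)-\varphi(\tfrac12)\psi(\tfrac12)\},$$
$$\tfrac12\{\varphi(1)\psi'(0)+\varphi'(0)\psi(1)\},$$
$$4\{(\varphi\psi)'(1)+\varphi(2)\psi'(0)+\varphi'(0)\psi(2)\}.$$
These are strictly positive and continuous in $\beta$, and only finitely many partitions occur. Hence $\kappa^{-1}\Delta_v\le d_v^\tau\le\kappa\Delta_v$ for an absolute constant $\kappa$.

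Now $-\partial_x\mathcal M_L=\sum_{v\ne0}[\Delta_v]$. Write $d_v$ for $d_v^\tau$ with $\tau$ the actual type of $v$. Every bond has one odd endpoint, so $\beta\partial_\beta\mathcal M_L=\sum_{v\text{ odd}}[d_v]$. By (a), the corresponding sum over even $v\ne0$ is no larger. Therefore
$$\kappa^{-1}\beta\,\partial_\beta\mathcal M_L\le-\partial_x\mathcal M_L\le2\kappa\,\beta\,\partial_\beta\mathcal M_L.$$
In the $(x,\ln\beta)$ plane, $\mathcal M_L$ is thus nonincreasing along lines of slope $1/\kappa$ and nondecreasing along lines of slope $2\kappa$. Letting $L\to\infty$ proves the claim for small $x'-x$, with $c=1/\kappa$ and $C=2\kappa$. The general case follows by adding the inequalities. ∎

We turn to the concentration examined most closely in [4].

**Theorem 2.** $T_c(3/4)\ge1/(2\ln2)>0.7213$.

*Proof.* Take $e^\beta=4$. We make three rounds of replacements, one site at a time. None of them increases $\mathcal M_L$.

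*Round 1: even spin-1 sites.* Define $s$ by $e^{-\beta s}=3/10$. The three products in (2) equal $0.279$, $0.290$ and $0.294$ to three decimals, so $s$ is admissible. By Lemma 2, replace every even $B$ site by a spin $\pm s$. By (a), lower the boundary spins to $s$, and from now on count them as type $B$.

*Round 2: odd sites.* Condition on the types of all sites other than an odd site $v$. It has four legs, with $\eta_j=e^{-h_j}$ equal to $1/2$ for an $A$ neighbor and $3/10$ for a $B$ neighbor. Writing $\eta_I=\prod_{j\in I}\eta_j$ and $\eta=\eta_1\eta_2\eta_3\eta_4$, we have
$$\rho_A(I)=\frac{\eta_I+\eta_{I^c}}{1+\eta},\qquad\rho_B(I)=\frac{\eta_I^2+\eta+\eta_{I^c}^2}{1+\eta+\eta^2}.$$

We replace $v$ by a nonrandom spin $\pm1$ whose reduced coupling to $\sigma_j$ is $K_A$ or $K_B$, according to the type of $j$. These couplings are defined by
$$e^{-2K_A}=u=0.455,\qquad e^{-2K_B}=w=0.266.$$
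Thus $\rho_*$ is given by the formula for $\rho_A$, with $1/2$ and $3/10$ replaced by $u$ and $w$.

Table I checks the hypotheses of Lemma 4 for each number $n$ of $B$ neighbors. In every row, $\rho_A\ge Z\rho_B$ and $E(1),E(Z)<\rho_*<V$. For every $n$, $R<Z$. The replacement is therefore allowed.

**Table I.** Rounded values of the rational numbers in Lemma 4 at $x=3/4$. The column $I$ gives the types of the reversed legs and the number of such patterns.

| $n$ | $\theta$ | $Z$ | $R$ | $I$ | $\rho_A$ | $\rho_B$ | $E(1)$ | $E(Z)$ | $\rho_*$ | $V$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 0 | .79 | 1.75 | 1.727 | A ×4 | .58824 | .30769 | .51810 | .52397 | .52663 | .52932 |
| | | | | AA ×3 | .47059 | .17582 | .39690 | .39118 | .39703 | .40869 |
| 1 | .80 | 1.82 | 1.809 | A ×3 | .55422 | .28215 | .48620 | .49502 | .49760 | .49980 |
| | | | | B ×1 | .40964 | .13777 | .34167 | .33658 | .35139 | .35526 |
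| | | | | AA ×3 | .38554 | .11791 | .31863 | .31192 | .32004 | .33202 |
| 2 | .805 | 1.88 | 1.868 | A ×2 | .53301 | .26835 | .46684 | .47788 | .48016 | .48140 |
| | | | | B ×2 | .36675 | .11547 | .30393 | .29927 | .31643 | .31775 |
| | | | | AA ×1 | .33252 | .09101 | .27214 | .26549 | .27377 | .28542 |
| | | | | AB ×2 | .29340 | .06598 | .23654 | .22814 | .23857 | .24905 |
| 3 | .812 | 1.91 | 1.909 | A ×1 | .51998 | .26066 | .45515 | .46837 | .46980 | .47123 |
| | | | | B ×3 | .34040 | .10410 | .28133 | .27769 | .29566 | .29598 |
| | | | | AB ×3 | .23680 | .04350 | .18848 | .18061 | .19016 | .20046 |
| 4 | .82 | 2 | 1.935 | B ×4 | .32437 | .09803 | .26779 | .26599 | .28340 | .28363 |
| | | | | BB ×3 | .17855 | .02410 | .13994 | .13283 | .14081 | .15075 |

*Round 3: even sites.* Each even site $v\ne0$ in $\Lambda_L$ now has four equal couplings. They equal $K_A$ with probability $3/4$ and $K_B$ with probability $1/4$, independently of everything else. Apply Lemma 3 with all $h_j=1$, followed by Jensen's inequality. This replaces the four couplings by $K$, where
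$$\operatorname{sech}4K=\frac34\,\frac{2u^2}{1+u^4}+\frac14\,\frac{2w^2}{1+w^4}=0.33297\ldots<\frac13.$$

The resulting system is the uniform Ising model with coupling $K$, except at the boundary, where the couplings are $K_B\ge K$, and at the origin. By (a), (c) and (d), it is magnetized. ∎

The lemmas apply equally to $F=\sigma_i\sigma_j$ on a torus of even side. The same replacements therefore give long-range order at this temperature with the periodic boundary conditions used in [4].

Finally, we bound the whole phase boundary.

**Theorem 3.** Let $x\in[0,1]$, let $s$ be admissible at $\beta=1/T$, and put
$$G=x\operatorname{sech}(2\beta s)+p\operatorname{sech}(4\beta s^2).$$
Then $T_c(x)\ge T$ whenever
$$x\operatorname{sech}\Big(\frac{\operatorname{arcosh}(1/G)}{2s}\Big)+p\,G<\frac13.\tag{6}$$

*Proof.* Lower the boundary spins to $s$. By Lemma 2, replace all $B$ sites by spins $\pm s$, one at a time; all legs remain at least $\beta/2$.

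An odd site now has legs in $\{\beta/2,\beta s\}$. Lemma 3 with $h_*=\beta s$, followed by Jensen's inequality, replaces it by a spin $\pm a$ with $\operatorname{sech}(4\beta sa)=G$.

After this is done at all odd sites, each even site has four legs equal to $\beta a$. Lemma 3 replaces it by a spin $\pm a'$, where $a'\le s$ and
$$\operatorname{sech}(4\beta aa')=x\operatorname{sech}(2\beta a)+p\operatorname{sech}(4\beta as).$$
The right side is the left side of (6). The boundary couplings $\beta as$ are at least $\beta aa'$, so (a), (c) and (d) finish the proof. ∎

At $x=1$, condition (6) reads $\operatorname{sech}\beta<1/3$, which is exact. Table II gives three other cases.

**Table II.** Lower bounds from Theorem 3.

| $x$ | $T_c\ge$ | $s$ | Products in (2) | Left side of (6) |
|---|---|---|---|---|
| 0 | 1.57 | 0.833 | 0.251, 0.262, 0.282 | 0.3317 |
| 1/4 | 1.21 | 0.842 | 0.253, 0.268, 0.291 | 0.3327 |
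| 1/2 | 0.91 | 0.857 | 0.255, 0.270, 0.287 | 0.3320 |

## IV. Conclusions

The phase boundary of the spin-1/2, spin-1 alloy is Lipschitz continuous and strictly decreasing, and it lies above the explicit curve given by (6). At $x=3/4$ the infinite system is still ordered at $T=0.7213$. The true critical temperature therefore lies above the entire interval $0.71\pm0.01$ quoted in [4].

These bounds are one-sided. The value $0.7213$ clears that interval narrowly, but it comes from comparisons valid for the least favorable cavity and is not an estimate of $T_c$. We have not proved upper bounds of similar quality. Our bounds at $x=0$ and $x=1/2$ are consistent with the values $1.69$ and $1.00$ of [4] and do not decide their accuracy.

## References

1. T. Kaneyoshi, Phys. Rev. B **33**, 7688 (1986).
2. J. A. Plascak, Physica A **198**, 655 (1993).
3. M. Godoy and W. Figueiredo, Int. J. Mod. Phys. C **20**, 47 (2009).
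4. D. S. Cambuí, A. S. de Arruda and M. Godoy, arXiv:1109.3797 (2011).
5. R. Ben Alì Zinati, G. Gori and A. Codello, arXiv:2603.21303 (2026).
6. R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); **10**, 1559 (1969).
7. J. Madrid, B. Simon and D. R. Wells, arXiv:2201.10128 (2022).
8. H. Falk and G. A. Gehring, J. Phys. C **8**, L298 (1975).
9. T. K. Bergstresser, J. Phys. C **10**, 3831 (1977).
10. M. Aizenman, J. T. Chayes, L. Chayes and C. M. Newman, J. Phys. A **20**, L313 (1987).
11. Y. R. Pei, arXiv:2609.14201 (2026).
12. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
13. G. Grimmett, *The Random-Cluster Model* (Springer, Berlin, 2006).
14. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
15. L. Onsager, Phys. Rev. **65**, 117 (1944); C. N. Yang, Phys. Rev. **85**, 808 (1952).
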